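\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\begin{center}
{\Large\bf Independent Gaussian polynomials:\\ the $U$-conjecture up to dimension three,\\ and new cases in every dimension\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\bf Abstract}: The $U$-conjecture of Kagan, Linnik and Rao (1973) asserts that two independent polynomials of a standard Gaussian vector of $\R^n$ depend on orthogonal sets of variables. We prove it for $n\leq 3$, with no assumption on the polynomials. More generally, we show that at most $n$ nonconstant polynomials can be pairwise independent, and that any $n-1$ or $n$ such polynomials depend on orthogonal sets of variables. In every dimension, we obtain the conjecture for symmetric statistics, and whenever one of the two polynomials is quadratic, is a sum of polynomials in separate variables, or has an irreducible group of symmetries. The proofs combine a new estimate for high moments with the semisimplicity theorem for holonomic $\D$-modules.}

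\section{Introduction and main results}

\subsection{Overview}\label{ss:overview}

Throughout the paper, $X$ is a random vector whose law is the standard Gaussian measure $\gamma_n$ on $\R^n$, and $\|\cdot\|$ is the Euclidean norm. With a real polynomial $P$ on $\R^n$ we associate the two subspaces
$$
I(P)=\{e\in\R^n : \partial_eP\equiv 0\},\qquad V(P)=I(P)^\perp .
$$
Thus $V(P)$ is the smallest subspace such that $P(x)$ is a function of the orthogonal projection of $x$ onto it. Polynomials $P_1,\ldots,P_d$ are called {\it unlinked} if the spaces $V(P_i)$ are pairwise orthogonal. This means that, in suitable orthonormal coordinates, no variable appears in two of them. In that case $P_1(X),\ldots,P_d(X)$ are of course independent.

If $P$ is not constant, we write $P^*$ for its homogeneous part of highest degree, and $M(P)$ for the set of points where $|P^*|$ attains its maximum on the unit sphere. Since $P^*$ is homogeneous and $I(P)\subset I(P^*)$, one has
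\begin{equation}\label{e:MV}
M(P)\subset V(P).
\end{equation}

Our main result describes arbitrary families of independent polynomials.

\begin{thm}\label{t:main}
Let $d\geq 2$, and let $P_1,\ldots,P_d$ be nonconstant real polynomials on $\R^n$ such that $P_1(X),\ldots,P_d(X)$ are pairwise independent.
\begin{enumerate}
\item[\rm 1.] One has $d\leq n$. Moreover, there is an orthonormal basis $e_1,\ldots,e_n$, with coordinates $y_1,\ldots,y_n$, such that
$$
e_i\in M(P_i)\quad\mbox{and}\quad P_i\in\R[y_i,y_{d+1},\ldots,y_n],\qquad i=1,\ldots,d.
$$
\item[\rm 2.] If $d\geq n-1$, then $P_1,\ldots,P_d$ are unlinked.
\end{enumerate}
In particular, if $n\leq 3$, two polynomials of $X$ are independent if and only if they are unlinked.
\end{thm}

The last assertion is the $U$-conjecture in dimensions two and three; the background is given in Section \ref{ss:U}. Part 1 comes from a moment estimate stated in Section \ref{ss:moments}. The same estimate settles the conjecture in every dimension for several classes of polynomials (Section \ref{ss:classes}), among them the symmetric statistics of a normal sample (Section \ref{s:daly}). We do not decide the conjecture for two arbitrary polynomials when $n\geq4$.

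\begin{rmk}{\rm
By Part 1, if $I(P)=\{0\}$, then the only polynomials on $\R^n$ that are independent of $P(X)$ are the constants. For each $k\geq2$, this applies to all polynomials of degree $k$ outside a proper algebraic subset.}
\end{rmk}

\begin{rmk}{\rm
The case $d=n$ shows that a polynomial map $\R^n\to\R^n$ with nonconstant and pairwise independent components is an isometry followed by a coordinatewise map. For general maps there is no such uniqueness, a basic obstacle in nonlinear independent component analysis \cite{HP}. It already fails for rational maps, since $X_1/X_2$ and $X_1^2+X_2^2$ are independent.}
\end{rmk}

\subsection{The $U$-conjecture}\label{ss:U}

Malicet, Nourdin, Peccati and Poly \cite{MNPP} proved a product inequality for squares of elements of Wiener chaos, and related it to three open problems. Two of these have now been solved: the real polarization problem by Mart\'inez and Ortega-Moreno \cite{MO}, and the Gaussian product conjecture by Ouimet and Greaves \cite{OG}. The third one goes back to \cite{KLR}.

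\begin{conj}[$U$-conjecture]\label{c:U}
If $P$ and $Q$ are real polynomials on $\R^n$ and $P(X)$, $Q(X)$ are independent, then $P$ and $Q$ are unlinked.
\end{conj}

When both polynomials have degree at most two, this is the Craig--Sakamoto theorem in its inhomogeneous form; see \cite{Laha}. When each of them belongs to a single Wiener chaos, it follows from the work of \"Ust\"unel and Zakai \cite{UZ} and Kallenberg \cite{Kal}. It was extended in \cite{MNPP} to a class of sums of squares of chaotic variables. A second line of research relies on convexity. Bhandari and DasGupta \cite{BD}, Bhandari and Basu \cite{BB} and Harg\'e \cite{Har} treated pairs of convex functions under assumptions of symmetry or centering, and Hong and Hu \cite{HH} treated pairs of even quasi-convex polynomials.

Each of these results restricts both $P$ and $Q$, and the restrictions typically serve to give a sign to some covariance. For general polynomials, no such sign is available. We know of no earlier proof of Conjecture \ref{c:U} in dimension two or three.

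\subsection{An estimate for high moments}\label{ss:moments}

Our substitute for a correlation inequality is the following statement. Here and below, we omit the argument $X$ inside expectations.

\begin{thm}\label{t:moments}
Let $P,Q_1,\ldots,Q_r$ be real polynomials on $\R^n$, with $P$ nonconstant. Assume that $M(P)$ does not meet $I(Q_1)\cap\cdots\cap I(Q_r)$. Then
\begin{equation}\label{e:moments}
\lim_{p\to\infty}\frac{E\big[|P|^{p}\,(Q_1^2+\cdots+Q_r^2)\big]}{E\big[|P|^{p}\big]}=+\infty .
\end{equation}
\end{thm}

If each $Q_j(X)$ is independent of $P(X)$, the ratio in \eqref{e:moments} is constant. There is then a direction in $M(P)$ on which none of the $Q_j$ depends. This settles the planar case at once. In dimension three, it leaves two polynomials $P(u,w)$ and $Q(v,w)$ that share one variable, and a different argument is needed.

That argument uses the differential equations satisfied by the law of $(P,Q)$. Differential equations already appear in the study of polynomial statistics by Zinger and Linnik \cite{ZL}. We show that independence produces a closed, non-exact twisted $1$-form on the complex level surfaces of $Q$, apart from an exceptional case located at infinity. In both situations, one of the two polynomials turns out to be a function of a quadratic polynomial, and a direct computation concludes. The one deep result we use is Mochizuki's Theorem \ref{t:mochizuki} below.

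\subsection{New cases in arbitrary dimension}\label{ss:classes}

In the next statement, nothing is assumed about the second polynomial.

\begin{thm}\label{t:classes}
Let $n\geq 1$, and let $P$ be a real polynomial on $\R^n$ satisfying one of the following conditions.
\begin{enumerate}
\item[\rm 1.] In some orthonormal coordinates, $P=p_1(y_1)+\cdots+p_n(y_n)$. This holds in particular if $\deg P\leq2$.
\item[\rm 2.] The group of linear isometries $g$ such that $P\circ g=\pm P$ acts irreducibly on $V(P)$.
\end{enumerate}
Then $P$ and $Q$ are unlinked for every real polynomial $Q$ such that $Q(X)$ is independent of $P(X)$.
\end{thm}

The first condition covers the sample moments and the Hermite variations $\sum_i H_k(X_i)$. The second one covers the central sample moments, as well as the determinant and the permanent of a matrix whose entries are distinct coordinates of $X$.

\subsection{Plan}

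Section \ref{s:prelim} collects three elementary lemmas and the facts about $\D$-modules that we need. Section \ref{s:proofs} is devoted to the proofs of the above theorems. Section \ref{s:daly} applies them to the statistics of a normal sample.

\section{Further preliminaries}\label{s:prelim}

\subsection{Three lemmas}

Let $B$ be the unit ball of $\R^n$, and put $\|Q\|_B^2=\int_BQ(y)^2dy$. The first lemma is a form of H\"ormander's description of complete polynomials \cite{Hor}.

\begin{lma}\label{l:translate}
Let $Q_1,\ldots,Q_r$ be real polynomials and $I=\bigcap_jI(Q_j)$. Then $\sum_j\|Q_j(x+\cdot)\|_B^2\to\infty$ as ${\rm dist}(x,I)\to\infty$.
\end{lma}

\begin{proof}
Let $Q=Q^{(0)}+\cdots+Q^{(l)}$ be the decomposition of a polynomial into homogeneous parts, with $l\geq1$. Suppose that the polynomials $Q(x_m+\cdot)$ form a bounded sequence. Their parts of degree $l-1$ are $Q^{(l-1)}+\partial_{x_m}Q^{(l)}$, so $\partial_{x_m}Q^{(l)}$ is bounded. Hence $x_m$ is bounded modulo $I(Q^{(l)})$, and $Q^{(l)}(x_m+\cdot)$ is bounded. We may therefore repeat the argument with $Q-Q^{(l)}$, and we find in the end that $\partial_{x_m}Q$ is bounded. It remains to apply this to each $Q_j$, and to note that the linear map $x\mapsto(\partial_xQ_j)_j$ has kernel $I$.
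\end{proof}

\begin{lma}\label{l:laplace}
Let $P$ have degree $k\geq1$, and let $a$ be the maximum of $|P^*|$ on the unit sphere. Then
\begin{equation}\label{e:growth}
E[|P|^p]^{1/p}\sim a\,(kp/e)^{k/2},\qquad p\to\infty.
\end{equation}
Moreover, there is $\delta>0$ with the following property. For $\varepsilon\in(0,1)$, set
$$
\Gamma_\varepsilon=\{x:|P^*(x)|\geq(1-\varepsilon)a\|x\|^k\},\qquad G_p=\{x\in\Gamma_\varepsilon:\|x\|\geq\delta\sqrt p\}.
$$
Then $E[|P|^p{\bf 1}_{G_p}]/E[|P|^p]\to1$ as $p\to\infty$.
\end{lma}

\begin{proof}
Stirling's formula gives $E[\|X\|^{kp}]^{1/p}\sim(kp/e)^{k/2}$. For $\eta\in(0,a)$, one has $|P(x)|\leq(a+\eta)\|x\|^k+C_\eta$ everywhere, and $|P(x)|\geq(a-\eta)\|x\|^k-C_\eta$ on a nonempty open cone. Since $\|X\|$ and $X/\|X\|$ are independent, \eqref{e:growth} follows from Minkowski's inequality.

Choose $\delta$ so that $2\delta^k<(k/e)^{k/2}$. Outside $\Gamma_\varepsilon$ one has $|P(x)|\leq(1-\varepsilon/2)a\|x\|^k+C$. On the ball of radius $\delta\sqrt p$ one has $|P|\leq2a\delta^kp^{k/2}+C$. By \eqref{e:growth}, there is $\theta<1$ such that, for large $p$, each of these two sets contributes at most $\theta^pE[|P|^p]$ to $E[|P|^p]$.
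\end{proof}

The third lemma rests on an observation of Liouville about exponentials of algebraic functions.

\begin{lma}\label{l:exp}
Let $\varphi(z,c)\in\C$ and $g(z,c)\in\C^r\setminus\{0\}$ be holomorphic on a bidisc, and algebraic in $z$ for each $c$. Suppose that all the functions $z\mapsto e^{\varphi(z,c)}g(z,c)$ solve one and the same system $y'=\Lambda(z)y$, where $\Lambda$ is a matrix of rational functions. Then $\partial_z\partial_c\varphi\equiv0$.
\end{lma}

\begin{proof}
Otherwise there are $c_0,\ldots,c_r$ such that the functions $\varphi_i=\varphi(\cdot,c_i)$ have nonconstant differences. We claim that the $e^{\varphi_i}$ are linearly independent over the algebraic functions. Indeed, a relation with the fewest terms is proportional to its derivative, which forces some $e^{\varphi_i-\varphi_j}$ with $i\neq j$ to be algebraic. This is impossible, because $\varphi_i-\varphi_j$ has a pole on its compact Riemann surface. We thus obtain $r+1$ linearly independent solutions of a system of size $r$, a contradiction.
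\end{proof}

\subsection{Holonomic modules}\label{ss:D}

The material of this subsection is used only in Section \ref{ss:shared}. Varieties and $\D$-modules are algebraic over $\C$. On an affine space, a $\D$-module is identified with a module over the Weyl algebra. We refer to \cite[Chapters 1 and 3]{HTT} for the direct image $f_+$ and for the following facts.

\begin{itemize}
\item Holonomic modules have finite length, and holonomicity is preserved by direct images. Direct images are compatible with composition. For a smooth affine morphism, they are computed by the relative de Rham complex, with $H^0f_+$ corresponding to forms of top degree.
\item Let $j$ be an affine open embedding of smooth irreducible varieties, and let $\cE$ be a simple connection. Then $j_+\cE$ has a unique simple submodule $j_{!*}\cE$, its {\it minimal extension}. The quotient is supported on the boundary.
\end{itemize}

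We also use two other standard facts. The de Rham cohomology of a connection on a smooth affine curve, over a field of characteristic zero, is finite-dimensional. The external product $\cA\boxtimes\cB=\cA\otimes_\C\cB$ of two simple modules over the Weyl algebra is simple, because their endomorphisms are scalars.

A finite-dimensional differential module over $\C(t)$ has a finite set of {\it slopes} at $t=\infty$; see \cite[Chapter 3]{PS}. The positive slopes are the degrees in $t$ of the exponents $\varphi$ occurring in the factors $e^{\varphi(t)}$ of its formal solutions. They do not change when the field of constants is extended, and each slope of a module is a slope of one of its composition factors. For the module defined by an operator $L=\sum c_{ab}t^a\partial_t^b$, they are read from the Newton polygon: a number $\sigma>0$ is a slope if and only if
\begin{equation}\label{e:newton}
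\max\{a+(\sigma-1)b : c_{ab}\neq0\}\ \mbox{ is attained at least twice.}
\end{equation}

Finally, we need the following result, which was conjectured by Kashiwara.

\begin{thm}[See {\cite[Section 19.4]{Moc}}]\label{t:mochizuki}
Let $f$ be a projective morphism of smooth complex algebraic varieties, and let $\mathcal M$ be a semisimple holonomic $\D$-module on its source. Then every $H^if_+\mathcal M$ is semisimple.
\end{thm}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:moments}}

Write $k=\deg P$, $I=\bigcap_jI(Q_j)$ and $S=\sum_jQ_j^2$. Let $\rho_p$ be the probability density proportional to $|P(x)|^pe^{-\|x\|^2/2}$. We have to show that $\int S\rho_p\to\infty$. Below, $c$ and $C$ are positive constants that do not depend on $p$ or $x$.

By compactness, we can fix $\varepsilon\in(0,1)$ such that the closed cone $\Gamma_\varepsilon$ of Lemma \ref{l:laplace} meets $I$ only at the origin. Then ${\rm dist}(x,I)\geq c\|x\|$ on $\Gamma_\varepsilon$, and Lemma \ref{l:translate} gives
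\begin{equation}\label{e:inf}
\inf_{x\in G_p}\ \sum_j\|Q_j(x+\cdot)\|_B^2\longrightarrow\infty .
\end{equation}

We next show that $\rho_p$ is spread out at unit scale. For large $p$ and $x\in G_p$, on the ball $x+B$ one has
$$
|P|\geq c\|x\|^k,\qquad\|\nabla P\|\leq C\|x\|^{k-1},\qquad\|\nabla^2P\|\leq C\|x\|^{k-2}.
$$
The Hessian of $\log\rho_p$ on this ball is therefore bounded by $1+Cp\|x\|^{-2}\leq1+C\delta^{-2}$. Let $B_x$ be a half of the unit ball on which $\langle\nabla\log\rho_p(x),y\rangle\geq0$. By Taylor's formula,
$$
\rho_p(x+y)\geq c\,\rho_p(x),\qquad y\in B_x .
$$
For polynomials $Q$ of bounded degree, equivalence of norms and rotation invariance give $\int_{B_x}Q^2\geq c\|Q\|_B^2$. Consequently,
\begin{eqnarray*}
{\rm vol}(B)\int S\rho_p&=&\int_{\R^n}\int_BS(x+y)\rho_p(x+y)\,dy\,dx\\
&\geq&c\int_{G_p}\rho_p(x)\sum_j\|Q_j(x+\cdot)\|_B^2\,dx .
\end{eqnarray*}
By Lemma \ref{l:laplace}, $\int_{G_p}\rho_p\to1$. The conclusion now follows from \eqref{e:inf}.\qed

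\subsection{Proof of Theorem \ref{t:main}}

Fix $i$, and consider the ratio in \eqref{e:moments} for $P_i$ and the family $(P_j)_{j\neq i}$. By pairwise independence, it does not depend on $p$. Theorem \ref{t:moments} therefore provides a vector
$$
e_i\in M(P_i)\cap\bigcap_{j\neq i}I(P_j).
$$
For $j\neq i$ we have $e_j\in I(P_i)$, whereas $e_i\in V(P_i)$ by \eqref{e:MV}. Hence $e_1,\ldots,e_d$ are orthonormal. Completing them to an orthonormal basis proves Part 1.

If $d=n$, Part 2 follows immediately. If $d=n-1$, each $P_i$ is a polynomial in $y_i$ and $y_n$, and we must show that at most one of them involves $y_n$. This is the content of the next theorem, which is proved in Section \ref{ss:shared}.

\begin{thm}\label{t:shared}
Let $P\in\R[u,w]$ and $Q\in\R[v,w]$ be nonconstant, and assume that $(1,0)$ belongs to both $M(P)$ and $M(Q)$. Let $U,V,W$ be independent standard Gaussian variables. If $P(U,W)$ and $Q(V,W)$ are independent, then $\partial_wP\equiv0$ or $\partial_wQ\equiv0$.
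\end{thm}

\subsection{Functions of a quadratic polynomial}

We first deal with the case to which Theorem \ref{t:shared} will be reduced. The polynomial $\Phi$ below need not be injective, so one cannot simply replace $\Phi(q)$ by $q$.

\begin{lma}\label{l:quadratic}
Let $q=U^2+bU+aW^2+cW$, where $a,b,c$ are real, $|a|\leq1$ and $(a,c)\neq(0,0)$. Let $\Phi$ be a nonconstant real polynomial, and let $h$ be a real polynomial tending to $+\infty$ at $\pm\infty$. Then $E[h(W)\,|\,\Phi(q)]$ is not almost surely zero.
\end{lma}

\begin{proof}
For $|\theta|<1/2$, Gaussian integration gives
\begin{equation}\label{e:m}
m(\theta):=E[h(W)e^{\theta q}]
=\frac{e^{b^2\theta^2/(2-4\theta)}}{\sqrt{1-2\theta}}\cdot\frac{e^{c^2\theta^2/(2-4a\theta)}}{\sqrt{1-2a\theta}}\cdot H(\theta),
\end{equation}
where
$$
H(\theta)=E\left[h\left(\frac{c\theta}{1-2a\theta}+\frac W{\sqrt{1-2a\theta}}\right)\right].
$$
The function $H$ is rational, and its only possible pole is the zero of $1-2a\theta$. It tends to $+\infty$ as $1-2a\theta\downarrow0$ if $a\neq0$, and as $\theta\to\infty$ if $a=0$. In particular, $H\not\equiv0$.

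Assume that the conditional expectation vanishes. For large $T$, the map $\Phi$ is injective on $[T,\infty)$. If $\deg\Phi$ is odd, the values taken there are taken nowhere else. If $\deg\Phi$ is even, they are taken exactly once more, on a half-line $(-\infty,-T']$. The corresponding bijection $\iota:(-\infty,-T']\to[T,\infty)$ satisfies $\iota(x)=-x+O(1)$.

Let $0<\theta<1/2$. Define $f(\Phi(x))=e^{\theta x}$ for $x\geq T$, and $f=0$ outside $\Phi([T,\infty))$. The variable $h(W)f(\Phi(q))$ is integrable and has mean zero. Therefore
\begin{equation}\label{e:tails}
m(\theta)=E\big[h(W)e^{\theta q}{\bf 1}_{q<T}\big]-E\big[h(W)e^{\theta\iota(q)}{\bf 1}_{q\leq-T'}\big],
\end{equation}
where the last term is absent if $\deg\Phi$ is odd. The first term is holomorphic for ${\rm Re}\,\theta>0$.

Suppose that $a>-1$ or that $\deg\Phi$ is odd. Since
$$
-q\leq\max(-a,0)W^2+|cW|+b^2/4,
$$
formula \eqref{e:tails} extends $m$ holomorphically to a neighbourhood of $1/2$. If $a=1$, this contradicts the fact that $m(\theta)\to\infty$ as $\theta\uparrow1/2$. If $a<1$, the product of the last two factors in \eqref{e:m} is holomorphic near $1/2$ and not identically zero. The first factor would then be meromorphic at $1/2$, which is false.

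There remains the case where $a=-1$ and $\deg\Phi$ is even. Take $T$ so large that $h(W)>0$ on $\{q\leq-T'\}$, and let $\eta=1-2\theta\downarrow0$. We write $\asymp$ for equality up to bounded positive factors. By \eqref{e:m}, there are integers $j\geq0$ and $j'\geq1$ such that
$$
|m(\theta)|\asymp\eta^{j-1/2}e^{b^2/(8\eta)},\qquad m(-\theta)\asymp\eta^{-j'-1/2}e^{c^2/(8\eta)}.
$$
The ratio of these two quantities tends to $0$ or to $\infty$. On the other hand, the last expectation in \eqref{e:tails} is comparable to
$$
E\big[h(W)e^{-\theta q}{\bf 1}_{q\leq-T'}\big]=m(-\theta)+O(1).
$$
Since $m(-\theta)\to\infty$, this gives $|m(\theta)|\asymp m(-\theta)$, a contradiction.
\end{proof}

We now give two criteria for a polynomial to be of this kind. Let
\begin{equation}\label{e:monic}
P=u^k+p_1(w)u^{k-1}+\cdots+p_k(w)\in\R[u,w],\qquad k\geq2,\quad\deg p_j\leq j .
\end{equation}
We say that $P$ is {\it of quadratic type} if $P=\Phi(q)$, where $\Phi$ and $q$ are real polynomials and $q$ has degree two, with coefficient $1$ in front of $u^2$. From now on, subscripts $u,v,w$ on polynomials denote partial derivatives.

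\begin{lma}\label{l:split}
Let $P$ be as in \eqref{e:monic}, with $P_w\not\equiv0$. Let $u(t,w)$ be a local holomorphic solution of $P(u,w)=t$. If $\partial_t\partial_w(u^2)\equiv0$, then $P$ is of quadratic type.
\end{lma}

\begin{proof}
By assumption, $\partial_w(u^2)=-2uP_w/P_u$ is a function $\beta(w)$ of $w$ alone. Thus $2uP_w+\beta P_u=0$ on an open set of pairs $(u,w)$. The coefficient of $u^{k-1}$ gives $k\beta=-2p_2'$. Hence $\beta$ is a real polynomial of degree at most one, and it is nonzero because $P_w\not\equiv0$.

Let $b$ be a real primitive of $\beta$ and put $q=u^2-b(w)$. The derivation $2u\partial_w+\beta\partial_u$ annihilates both $P$ and $q$. Write $P=A(q,w)+uC(q,w)$, where $A$ and $C$ are polynomials; such a representation is unique. Applying the derivation, we get
$$
2uA_w+\beta C+2(q+b)C_w=0,
$$
the derivatives being taken at fixed $q$. It follows that $A_w=0$ and $\partial_w\big((q+b)C^2\big)=0$. Since $b$ is not constant, $C=0$.
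\end{proof}

For an algebraically closed field $F$ of characteristic zero, let $F\{\!\{1/w\}\!\}$ be the field of Puiseux series in decreasing powers of $w$. It is algebraically closed. The symbols $O$ and $o$ refer to the exponents of $w$ in such series.

\begin{lma}\label{l:puiseux}
Let $P$ be as in \eqref{e:monic}, and let $u\in\overline{\C(t)}\{\!\{1/w\}\!\}$ satisfy $P(u,w)=t$. Assume that
$$
u^2=\alpha(w)+r+o(1),
$$
where $\alpha\in\C\{\!\{1/w\}\!\}$ has leading term $aw^2$ with $a\notin[0,\infty)$, and where the algebraic function $r\in\overline{\C(t)}$ has a branch of exact order $t^{2/k}$ at infinity. Then $P$ is of quadratic type.
\end{lma}

\begin{proof}
Taking a square root, we obtain
$$
u=\ell(w)+z\,w^{-1}+o(w^{-1}),\qquad z=\frac r{2\lambda},
$$
where $\ell\in\C\{\!\{1/w\}\!\}$ has leading term $\lambda w$ and $\lambda^2=a$. Note that $\lambda\notin\R$ and $z\notin\C$.

Factor $P=\prod_{j=1}^k(u-u_j(w))$ over $\C\{\!\{1/w\}\!\}$, and let $J$ be the set of indices such that $u_j-\ell=O(w^{-1})$. For $j\in J$, the leading coefficient of $u-u_j$ is $z-z_j$ for some $z_j\in\C$. For $j\notin J$, it is a nonzero complex number. The equation $P(u,w)=t$ thus gives
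$$
t=c\prod_{j\in J}(z-z_j),\qquad c\in\C\setminus\{0\}.
$$
Every branch of $z$ at infinity therefore has order $t^{1/|J|}$, and so $|J|=k/2$.

Since $P$ is real, conjugating the coefficients of the $u_j$, $j\in J$, produces $k/2$ roots with leading term $\bar\lambda w\neq\lambda w$. These are all the remaining roots. It follows that $J$ indexes exactly the roots with leading term $\lambda w$. This family is stable under the Galois group over $\C((1/w))$, so its average contains only integer powers of $w$. Hence there is $\kappa\in\C$ such that
$$
u_j=\lambda w+\kappa+O(w^{-1})\quad(j\in J),\qquad u_j=\bar\lambda w+\bar\kappa+O(w^{-1})\quad(j\notin J).
$$

We now regard $u$ as a variable again, and use the affine coordinates $y=u-\lambda w-\kappa$ and $\tilde y=u-\bar\lambda w-\bar\kappa$ on $\C^2$. The polynomial $q=y\tilde y$ is real. At each of the two ends of a conic $\{q=c_0\}$, $c_0\neq0$, half of the factors of $P$ are $O(w^{-1})$ and the other half are $O(w)$. The restriction of $P$ to the conic is thus a Laurent polynomial in $y$ without poles, hence a constant. As this holds for every $c_0\neq0$, only the monomials $(y\tilde y)^i$ occur in $P$. Therefore $P=\Phi(q)$, and $\Phi$ is real because $P$ and $q$ are.
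\end{proof}

\subsection{Proof of Theorem \ref{t:shared}}\label{ss:shared}

Assume that $P$ and $Q$ both depend on $w$. Replacing them by positive multiples of their squares preserves all the hypotheses. We may therefore suppose that $P,Q\geq0$, that $P$ has the form \eqref{e:monic}, and that $Q$ has the same form in $(v,w)$, with degree $l\geq2$.

Let $\mathcal X=\C^3$, with coordinates $x=(u,v,w)$, and set
$$
R=\tfrac12(u^2+v^2+w^2),\qquad\cE=(\cO_{\mathcal X},\,d-dR),\qquad\pi=(P,Q):\mathcal X\to\C^2 .
$$
The coordinates on $\C^2$ are denoted by $(t,s)$. The map $\pi$ is dominant. We shall study the holonomic module $N=H^0\pi_+\cE$.

There are six steps. The first one finds an external product among the composition factors of $N$, and the second one shows that it can occur in only two ways. Step 3 treats the first possibility, and Steps 4 and 5 treat the other; each time, $P$ or $Q$ is shown to be of quadratic type. Step 6 concludes.

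\medskip

\noindent\underline{\it Step 1: an external product}. By the graph construction of the direct image, $N$ is the quotient of $\C[x][\partial_t,\partial_s]$ by the $\C[\partial_t,\partial_s]$-span of the elements
$$
(\partial_ih-x_ih)-(h\,\partial_iP)\,\partial_t-(h\,\partial_iQ)\,\partial_s,\qquad h\in\C[x],\quad i=1,2,3 .
$$
The variables $t$ and $s$ act on $\C[x]$ as multiplication by $P$ and $Q$, and this action is extended by the commutation relations. Gaussian integration by parts shows that
$$
h\,\partial_t^i\partial_s^j\longmapsto\partial_t^i\partial_s^j\,\pi_*(h\gamma_3)
$$
defines a $\D$-linear map from $N$ to the tempered distributions on $\R^2$. Here $\pi_*$ denotes the image of a measure under $\pi:\R^3\to\R^2$.

Let $\mu$ and $\nu$ be the laws of $P(U,W)$ and $Q(V,W)$. By independence, the class of $1$ is sent to $\mu\otimes\nu$. Hence
$$
\D\mu\boxtimes\D\nu\simeq\D(\mu\otimes\nu)
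$$
is a subquotient of $N$. The same construction, applied to $P$ or to $Q$ alone, shows that $\D\mu$ and $\D\nu$ are holonomic.

We claim that $2/k$ is a slope of $\C(t)\otimes\D\mu$ at infinity. This module is cyclic, and it is nonzero because $\mu$ has infinite support. Let $L=\sum c_{ab}t^a\partial_t^b$ be an operator defining it. After multiplying $L$ by a polynomial, we have $L\mu=0$ in the sense of distributions. The moments $m_j=E[P^j]>0$ then satisfy, for large $j$,
\begin{equation}\label{e:rec}
\sum_{a,b}(-1)^bc_{ab}\,\frac{(j+a)!}{(j+a-b)!}\,m_{j+a-b}=0 .
\end{equation}
The sequence $(m_j)$ is log-convex, so $m_j^{1/j}\leq m_{j+1}/m_j\leq(m_{2j}/m_j)^{1/j}$. By \eqref{e:growth}, this gives $m_{j+1}/m_j\asymp j^{k/2}$. When $c_{ab}\neq0$, the corresponding term of \eqref{e:rec} is therefore of exact order
$$
m_j\,j^{\frac k2\left(a+(\frac2k-1)b\right)}.
$$
No single term can dominate all the others, so the claim follows from \eqref{e:newton}.

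Choose a simple composition factor $\cA$ of $\D\mu$ having $2/k$ as a slope. Choose likewise a factor $\cB$ of $\D\nu$ having $2/l$ as a slope. Both have positive generic rank, and {\it $\cA\boxtimes\cB$ is a composition factor of $N$}.

\medskip

\noindent\underline{\it Step 2: a dichotomy}. Resolve the singularities of the closure of the graph of $\pi$ in $\mathbb P^3\times\C^2$. This gives a smooth variety $\overline{\mathcal X}$, an affine open embedding $j:\mathcal X\to\overline{\mathcal X}$, and a projective morphism $\bar\pi:\overline{\mathcal X}\to\C^2$ extending $\pi$. Put $\mathcal T=j_+\cE/j_{!*}\cE$. There is an exact sequence
$$
H^0\bar\pi_+(j_{!*}\cE)\longrightarrow N\longrightarrow H^0\bar\pi_+\mathcal T .
$$
By Theorem \ref{t:mochizuki}, the first module is semisimple, and hence so is its image in $N$. At least one of the following statements is therefore true:
\begin{enumerate}
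\item[\bf (a)] $\cA\boxtimes\cB$ is a composition factor of $H^0\bar\pi_+\mathcal T$;
\item[\bf (b)] $\cA\boxtimes\cB$ is isomorphic to a submodule of $N$.
\end{enumerate}

\noindent\underline{\it Step 3: case {\bf (a)}}. We first compute $H^0\bar\pi_+\mathcal T$ at the generic point. Over a suitable dense open subset of $\C^2$, the map $\bar\pi$ is a smooth family of curves, and the boundary $\overline{\mathcal X}\setminus\mathcal X$ is a disjoint union of irreducible divisors $Z$, finite and \'etale over the base. Shrinking the base further, we may assume that near each $Z$, with local equation $\zeta$, the function $R$ is either regular or equal to a unit times $\zeta^{-m}$ with $m\geq1$.

In the second case, $\mathcal T$ vanishes near $Z$. Indeed, $j_{!*}\cE$ contains a high power of $\zeta$, and each application of $\partial_\zeta-\partial_\zeta R$ lowers the exponent by $m+1$, up to a unit. In the first case, $j_{!*}\cE=(\cO,d-dR)$ near $Z$, and $\mathcal T$ is the direct image of the connection $(\cO_Z,d-dR|_Z)$.

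Let $K=\C(t,s)$. It follows that, for some $Z$ along which $R$ is regular, $K\otimes(\cA\boxtimes\cB)$ is a composition factor of the differential module $(\C(Z),d-dR|_Z)$ over $K$. After extension of scalars to $\overline K$, the latter becomes the direct sum of the modules
\begin{equation}\label{e:rankone}
(\overline K,\ d-d\rho),\qquad\rho\ \mbox{ a conjugate of $R|_Z$ over $K$},
\end{equation}
possibly with repetitions.

The divisor $Z$ defines a place of $\C(u,v,w)$ over $K$ at which one of $u,v,w$ has a pole. Since $u$ and $v$ are integral over $K[w]$, the function $w$ has a pole there. The place is thus induced by an embedding into $\overline K\{\!\{1/w\}\!\}$. The equations $P(u,w)=t$ and $Q(v,w)=s$ show that the series $u$ has its coefficients in $\overline{\C(t)}$, that $v$ has its coefficients in $\overline{\C(s)}$, and that both are $O(w)$. Write
$$
u^2=\alpha(w)+r+o(1),\qquad v^2=\tilde\alpha(w)+\tilde r+o(1),
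$$
where $\alpha$ and $\tilde\alpha$ collect the positive powers of $w$, and where $r\in\overline{\C(t)}$, $\tilde r\in\overline{\C(s)}$. The regularity of $R$ along $Z$ gives
$$
\alpha+\tilde\alpha+w^2=0,\qquad R|_Z=\tfrac12(r+\tilde r).
$$
Since $\overline{\C(t)}\cap\overline{\C(s)}=\C$, the coefficients of $\alpha$ and $\tilde\alpha$ are complex numbers.

If we retain only the derivation $\partial_t$, then $K\otimes(\cA\boxtimes\cB)$ is a direct sum of copies of $\C(t)\otimes\cA$ with extended constants. By \eqref{e:rankone}, its positive slopes at $t=\infty$ are orders of growth of branches of $r$. Hence $r$ has a branch of exact order $t^{2/k}$. In the same way, $\tilde r$ has a branch of exact order $s^{2/l}$.

The coefficients of $w^2$ in $\alpha$ and $\tilde\alpha$ add up to $-1$, so one of them lies outside $[0,\infty)$. By Lemma \ref{l:puiseux}, $P$ or $Q$ is of quadratic type.

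\medskip

\noindent\underline{\it Step 4: in case {\bf (b)}, there is a closed form that is not exact}. Choose a nonzero $p\in\C[t]$ such that $\cA[1/p]$ is a free $\C[t,1/p]$-module of finite rank $m\geq1$. Let ${\bf a}$ be a column vector whose entries form a basis. Then $\partial_t{\bf a}=\Lambda(t){\bf a}$, where $\Lambda$ is a matrix over $\C[t,1/p]$.

Let $N_0$ be obtained from $N$ by inverting $p(t)$ and all nonzero polynomials in $s$. Tensoring ${\bf a}$ with a nonzero element of $\C(s)\otimes\cB$ and using {\bf (b)}, we see that
\begin{equation}\label{e:kernel}
\partial_t-\Lambda(t)\ \mbox{ has a nonzero kernel on }N_0^m .
\end{equation}

Let $S$ be the spectrum of the ring obtained from $\C[u,v,w]$ by inverting $p(P)$ and all nonzero polynomials in $Q$. By generic smoothness, $S$ is a smooth affine surface over the field $\C(s)$, where $s=Q$. Let $\Omega^i$ be its module of $i$-forms relative to $\C(s)$.

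Factor $\pi$ as the graph embedding of $P$ followed by ${\rm id}\times Q$. This shows that $N_0^m$ is the second cohomology group of the complex
$$
\mathcal C^\bullet=\big(\Omega^\bullet[\partial_t]^m,\ d-dR\wedge{}-\partial_t\,dP\wedge{}\big).
$$
The operator $\partial_t-\Lambda(t)$ is an endomorphism of this complex. It raises the degree in $\partial_t$ by one and leaves the leading coefficient unchanged. It is therefore injective, and its cokernel is the complex $((\Omega^\bullet)^m,\nabla)$, where
$$
\nabla=d-dR\wedge{}-\Lambda(P)\,dP\wedge{} .
$$
The associated long exact sequence contains
$$
H^1\big((\Omega^\bullet)^m,\nabla\big)\longrightarrow N_0^m\xrightarrow{\ \partial_t-\Lambda\ }N_0^m .
$$
By \eqref{e:kernel}, there is $\omega\in(\Omega^1)^m$ such that $\nabla\omega=0$ and $\omega\notin\nabla\big((\Omega^0)^m\big)$.

\medskip

\noindent\underline{\it Step 5: end of case {\bf (b)}}. The form $\omega$ was produced by fibering $S$ by the level curves of $P$. We now examine it along the lines on which only $u$ varies.

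On $\mathcal G=\C(w)[u,1/p(P)]^m$, consider the commuting operators
$$
D_u=\partial_u-u-P_u\Lambda(P),\qquad D_w=\partial_w-w-P_w\Lambda(P).
$$
The kernel $\mathcal K^0$ and the cokernel $\mathcal K^1$ of $D_u$ are finite-dimensional over $\C(w)$, and $D_w$ induces a connection on each of them. The essential point is that these objects do not involve the parameter $s$.

Let $F=\C(v,w)$, and let $\partial$ be the derivation of $F$ such that $\partial w=1$ and $\partial Q=0$. We extend $D_u$ linearly to $\mathcal G_F=F\otimes_{\C(w)}\mathcal G$, and we extend $D_w$ by means of $\partial$. The kernel and the cokernel of $D_u$ on $\mathcal G_F$ are $F\otimes\mathcal K^0$ and $F\otimes\mathcal K^1$. Write $\omega=\omega_1du+\omega_2dw$ with $\omega_1,\omega_2\in\mathcal G_F$. The equation $\nabla\omega=0$ reads
\begin{equation}\label{e:closed}
(D_w-v\,\partial v)\,\omega_1=D_u\,\omega_2 .
\end{equation}

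Suppose first that $\mathcal K^0$ contains some $g\neq0$. Let $u(t,w)$ be a branch of $P(u,w)=t$ near a generic point. For each fixed $w$, the equation $D_ug=0$ says that
$$
t\longmapsto e^{-u(t,w)^2/2}\,g\big(u(t,w),w\big)
$$
solves $y'=\Lambda(t)y$. Lemma \ref{l:exp} gives $\partial_t\partial_w(u^2)=0$, and $P$ is of quadratic type by Lemma \ref{l:split}.

Suppose next that the class of $\omega_1$ in $F\otimes\mathcal K^1$ is nonzero. In a basis of $\mathcal K^1$, the connection takes the form $\partial_w-\Theta(w)$ for a rational matrix $\Theta$. The class of $\omega_1$ is represented by a nonzero vector $g$ with entries in $F$, and \eqref{e:closed} gives $(\partial-\Theta-v\,\partial v)g=0$. Let $v(s,w)$ be a branch of $Q(v,w)=s$ near a generic point. For each fixed $s$, the function
$$
w\longmapsto e^{-v(s,w)^2/2}\,g\big(v(s,w),w\big)
$$
solves $y'=\Theta(w)y$. By Lemmas \ref{l:exp} and \ref{l:split}, $Q$ is of quadratic type.

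In the remaining situation, $\mathcal K^0=0$ and $\omega_1=D_uf$ for some $f\in\mathcal G_F$. By \eqref{e:closed}, the operator $D_u$ annihilates $\omega_2-(D_w-v\,\partial v)f$, so this element vanishes. Hence $\omega=\nabla f$, where $f$ is a vector of rational functions on $S$. A pole of order $i\geq1$ of $f$ along a divisor of $S$ would give a pole of order $i+1$ of $\nabla f$. Since $\omega$ is regular and $S$ is smooth, $f$ is regular on $S$. This contradicts the choice of $\omega$, so this situation does not occur.

\medskip

\noindent\underline{\it Step 6: conclusion}. We have shown that one of the two polynomials is of quadratic type. By symmetry, we may assume that $P=\Phi(q)$. Then $P^*$ is a power of $q^*$, so $(1,0)$ maximizes $|q^*|$ on the unit circle. Therefore $q^*=u^2+aw^2$ with $|a|\leq1$. Absorbing the constant term into $\Phi$, we have $q=u^2+bu+aw^2+cw$, and $(a,c)\neq(0,0)$ because $P$ depends on $w$.

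Since $Q$ depends on $w$, the polynomial
$$
h(w)=E[Q(V,w)^2]-E[Q(V,W)^2]
$$
has positive even degree and a positive leading coefficient. The independence of $P(U,W)$ and $Q(V,W)$ gives $E[h(W)\,|\,P(U,W)]=0$. This contradicts Lemma \ref{l:quadratic}. Theorem \ref{t:shared} is proved, and with it Theorem \ref{t:main}.\qed

\subsection{Proof of Theorem \ref{t:classes}}

We may assume that $P$ is not constant.

Under the first condition, we prove by induction on $n$ that the conclusion already follows from the weaker hypothesis
\begin{equation}\label{e:weak}
{\rm Cov}(P^j,Q^2)=0,\qquad j\geq1 .
\end{equation}
The case $n=0$ is trivial. Theorem \ref{t:moments}, applied along the even integers, provides $e\in M(P)\cap I(Q)$. We claim that $P$ is a sum of polynomials in separate variables in some orthonormal basis whose first vector is $e$. Let $k=\deg P$.
\begin{itemize}
\item If $k=1$, every orthonormal basis starting with $e$ works.
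\item If $k=2$, then $e$ is an eigenvector of $P^*$, and we complete it to an orthonormal basis of eigenvectors.
\item If $k\geq3$, then $P^*=\sum_ic_iy_i^k$. On the unit sphere, $\sum_i|y_i|^k<1$ except at the basis vectors and their opposites. Hence $e$ is one of these points.
\end{itemize}
We can thus write $P=p_1(y_1)+\tilde P(y_2,\ldots,y_n)$ and $Q=Q(y_2,\ldots,y_n)$, where $\tilde P$ again satisfies the first condition. As formal power series in $z$,
$$
\sum_{j\geq0}\frac{z^j}{j!}{\rm Cov}(P^j,Q^2)=\bigg(\sum_{j\geq0}\frac{z^j}{j!}E[p_1^j]\bigg)\bigg(\sum_{j\geq0}\frac{z^j}{j!}{\rm Cov}(\tilde P^j,Q^2)\bigg).
$$
The first factor is invertible, so the pair $(\tilde P,Q)$ satisfies \eqref{e:weak} on $\R^{n-1}$. By induction, $V(\tilde P)\perp V(Q)$. Since also $e\perp V(Q)$, we obtain $V(P)\perp V(Q)$.

Under the second condition, let $G$ be the group in the statement. For $g\in G$, the variable $Q(gX)$ is independent of $P(gX)=\pm P(X)$. The subspace $I=\bigcap_{g\in G}I(Q\circ g)$ is stable under $G$, and it is the intersection of finitely many of the $I(Q\circ g)$. By Theorem \ref{t:moments} and \eqref{e:MV}, $I\cap V(P)\neq\{0\}$. Irreducibility then gives $V(P)\subset I\subset I(Q)$.\qed

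\section{A converse to Daly's theorem}\label{s:daly}

Let us regard $X_1,\ldots,X_n$ as a normal sample, with mean $\bar X$, and write ${\bf 1}=(1,\ldots,1)$. A statistic is {\it symmetric} if it does not depend on the order of the observations. It is {\it translation invariant} if it is unchanged when a multiple of ${\bf 1}$ is added to the sample. Daly \cite{Daly} observed that $\bar X$ is independent of every translation invariant statistic, the best known example being the sample variance. The next theorem shows that symmetric polynomial statistics are never independent for any other reason.

\begin{thm}\label{t:daly}
Let $n\geq2$, and let $P,Q$ be nonconstant real polynomials on $\R^n$.
\begin{enumerate}
\item[\rm 1.] If $P$ and $Q$ are symmetric, then $P(X)$ and $Q(X)$ are independent if and only if one of them is a polynomial in $\bar X$ and the other is translation invariant. In particular, Conjecture \ref{c:U} holds for symmetric polynomials in every dimension.
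\item[\rm 2.] If $P$ is symmetric and translation invariant, and $Q$ is arbitrary, then $P(X)$ and $Q(X)$ are independent if and only if $Q(X)$ is a polynomial in $\bar X$.
\end{enumerate}
\end{thm}

\noindent{\it Proof}. In both parts, the stated condition implies that $P$ and $Q$ are unlinked, hence independent. For the converses, recall that the only nonzero subspaces of $\R^n$ that are stable under all permutations of the coordinates are $\R{\bf 1}$, ${\bf 1}^\perp$ and $\R^n$.

In Part 1, both $V(P)$ and $V(Q)$ belong to this list. By Part 1 of Theorem \ref{t:main} and \eqref{e:MV}, each of them contains a unit vector orthogonal to the other. They must therefore be $\R{\bf 1}$ and ${\bf 1}^\perp$, in some order.

In Part 2, one has $V(P)={\bf 1}^\perp$, and the permutations act irreducibly on this space. Theorem \ref{t:classes} yields $V(Q)\subset\R{\bf 1}$.\qed

\end{document}
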